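\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theor}{Theorem}
\renewcommand{\thetheor}{\Alph{theor}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{quest}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\cvb}{\overline{cv}}
\newcommand{\PC}{\mathbb PCurr}
\newcommand{\M}{\mathcal M}
\newcommand{\ZZ}{\mathcal Z}

\begin{document}

\title[Limit sets and their base points]{Limit sets of $Out(F_k)$ in the
product of the boundary of Outer space and the space of currents:
dependence on the base point and rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k\ge3$, let $T$ be a point of Outer space and let $\mu$ be a
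geodesic current on $F_k$ with full support, such as the
Patterson-Sullivan current of $T$. We study the set of accumulation
points of the $Out(F_k)$-orbit of $(T,\mu)$ in
$\partial CV(F_k)\times\mathbb PCurr(F_k)$. We prove that this limit set
determines $T$ up to countably many possibilities, and that for $k\ge7$
and generic $T$ it determines the $Out(F_k)$-orbit of $T$.

We also prove that the limit set is always strictly larger than the
unique minimal set of the product, and that it always misses some pairs
with zero intersection number in the product of the two minimal sets.
This settles the comparisons between these sets proposed by Kapovich and
Lustig in 2006. Over a family of cyclic splittings we describe the
minimal set by explicit inequalities.
\end{abstract}

\subjclass[2020]{Primary 20F65, Secondary 20E05, 20E08, 37B05}
\keywords{geodesic currents, free groups, outer space, limit sets}

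\maketitle

\section{Introduction}\label{intro}

Let $F$ be a free group of finite rank $k\ge3$. Two compact spaces play
for $Out(F)$ the role that Thurston's compactification of Teichm\"uller
space plays for the mapping class group. One is the length function
compactification $\overline{CV(F)}=CV(F)\cup\partial CV(F)$ of Outer
space~\cite{CV}. The other is the space $\PC(F)$ of projectivized
geodesic currents~\cite{Ma,Ka}.

For a closed hyperbolic surface the two points of view agree. By
Bonahon's theorem~\cite{Bo}, hyperbolic structures converge to a
projective measured lamination exactly when their Liouville currents do.
Hence the mapping class group orbit of the pair formed by a hyperbolic
structure and its Liouville current accumulates on the diagonal of
$\mathcal{PML}\times\mathcal{PML}$. This limit set is minimal, and it
keeps no trace of the structure that we started from.

Kapovich and Lustig~\cite{KL1} showed that for free groups the two points
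of view are incompatible, and they began the study of the diagonal action
on $\partial CV(F)\times\PC(F)$. Each factor has a smallest non-empty
closed invariant subset, denoted $\M^{CV}$ and $\M^{\PC}$ respectively
\cite{Gui,KL1}. They proved that the product has one as well, denoted
$\M^2$. The \emph{intersection form} $I(T,\mu)$ between very small trees
and currents is continuous~\cite{KL2}, and it follows that $\M^2$ lies in
\[
\ZZ:=\{([T],[\mu])\in\M^{CV}\times\M^{\PC}: I(T,\mu)=0\}.
\]
For a tree $T$ in the non-projectivized Outer space $cv(F)$ and a current
$\mu\ne0$, let the \emph{limit set}
\[
\Lambda(T,\mu)\subseteq\partial CV(F)\times\PC(F)
\]
be the set of accumulation points of the $Out(F)$-orbit of
$([T],[\mu])$. It contains $\M^2$. The analogue of the Liouville current
is the Patterson-Sullivan current $\mathcal P(T)$, which has full
support~\cite{KN}. We put $\mathcal P^2(T):=\Lambda(T,\mathcal P(T))$.

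In \cite[Questions 10.2 and 10.4]{KL1} Kapovich and Lustig asked whether
$\M^2=\ZZ$, whether $\mathcal P^2(T)$ falls short of $\ZZ$, and whether
$\mathcal P^2(T)=\M^2$. They also asked whether $\Lambda(T,\mu)$ can
depend on $T$ and $\mu$. Our first result says that the three sets are
always different.

\begin{theor}\label{A}
Let $F$ be a free group of finite rank $k\ge3$, let $T\in cv(F)$ and let
$\mu$ be a current with full support. Then
\[
\M^2\ \subsetneq\ \Lambda(T,\mu)\cap\ZZ\ \subsetneq\ \ZZ .
\]
\end{theor}

Our main result is that the limit set depends on the base point so
strongly that the geometry of the base point can be read from it. For a
non-cyclic subgroup $H\le F$ let $T|_H$ be the minimal $H$-invariant
subtree of $T$.

\begin{theor}\label{B}
Let $F$ be a free group of finite rank $k\ge3$, let $T,T'\in cv(F)$ and
let $\mu,\mu'$ be currents with full support. Suppose that
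$\Lambda(T,\mu)\subseteq\Lambda(T',\mu')$. Then for every free factor $H$
of rank $k-1$ there is $\psi\in Aut(F)$ such that $T|_H$ and
$(\psi T')|_H$ are $H$-equivariantly homothetic.

Moreover, for given $T'$ and $\mu'$ there are only countably many
possibilities for $[T]\in CV(F)$.
\end{theor}

\begin{cor}\label{cor:continuum}
Let $k\ge3$. Then $\mathcal P^2(T)$ takes continuum many values as $T$
varies. So does $\Lambda(T,\mu)$, for currents with full support, when
either of its two arguments varies and the other one is fixed.
\end{cor}

Call $T\in cv(F)$ \emph{generic} if the graph $T/F$ is trivalent and its
edge lengths satisfy no non-trivial homogeneous polynomial equation over
$\Q$. Almost every point of every maximal simplex is generic.

\begin{theor}\label{C}
Let $F$ be a free group of finite rank $k\ge7$, let $T\in cv(F)$ be
generic and let $T'\in cv(F)$ be arbitrary. If
$\Lambda(T,\mu)=\Lambda(T',\mu')$ for some currents $\mu,\mu'$ with full
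support, then $[T]$ and $[T']$ lie in one $Out(F)$-orbit. In particular,
$\mathcal P^2(T)=\mathcal P^2(T')$ if and only if the metric graphs $T/F$
and $T'/F$ are homothetic.
\end{theor}

Here is the idea of the proofs. Write $F=H*\langle t\rangle$, and let $S$
be the Bass-Serre tree of the HNN-extension of $H$ over the trivial group
with stable letter $t$. An element of $H$ is \emph{filling} if it is
hyperbolic in every very small $H$-tree. Two filling elements $c_+,c_-$
give commuting Dehn twists $t\mapsto c_+t$ and $t\mapsto tc_-$, with
associated trees $S_+$ and $S_-$. Suitable products of their powers carry
$([T],[\mu])$, in the limit, to
\[
\big([S_++S_-],\,[r\mu_{c_+}+\mu_{c_-}]\big),\qquad\text{where}\quad
r=\frac{I(S_+,\mu)\,\|c_-\|_T}{I(S_-,\mu)\,\|c_+\|_T}
\]
and $\mu_g$ is the counting current of $g$. That the limit of a
multi-twist orbit depends on its starting point goes back to Cohen and
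Lustig~\cite{CL}. The main work here is a converse: no other sequence of
automorphisms gives a new value of $r$. Thus $\Lambda(T,\mu)$ determines
the closure of the set of values of this cross-ratio on the orbit of
$(T,\mu)$.

Now Horbez~\cite{Hor}, extending an example of Tao (see~\cite{CFKM}),
showed that primitive elements have the same lengths in $S$, $S_+$ and
$S_-$. A current with full support does distinguish $S$ from $S_+$. If
$c_-$ is very long and $[\mu_{c_-}]$ is very close to $[\mu_{c_+}]$, this
discrepancy pushes $r$ out of the interval of values allowed in $\M^2$.
Away from that interval only finitely many restrictions $(\psi T)|_H$
contribute, and we recover them by varying $c_-$.

The same method gives entire fibers of $\M^2$. For a filling element
$c\in H$ and a current $\nu$ on $H$ put
$\theta_c(\nu):=\min_W I(W,\nu)/\|c\|_W$, where $W$ ranges over the very
small $H$-trees.

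\begin{theor}\label{D}
Let $F=H*\langle t\rangle$ have rank $k\ge3$, let $c\in H$ be filling and
not a proper power, and let $S_+$ be the tree of the twist $t\mapsto ct$.
Let $h,\ell>0$ and $U=hS_++\ell S$. Then $([U],[\mu])\in\ZZ$ if and only
if $\mu\in Curr(H)$. Write such a current as $\mu=\nu+s\mu_c$, with
$\nu\in Curr(H)$ and $s\ge0$ maximal. Then
\[
([U],[\mu])\in\M^2\quad\Longleftrightarrow\quad
\ell\ge h\ \text{ or }\ s\ell\ge h\,\theta_c(\nu).
\]
\end{theor}

For fixed $c$ all these trees $U$ have the same dual lamination. The
condition $I(U,\mu)=0$ depends only on the dual lamination of $U$ and the
support of $\mu$~\cite{KL3}. Theorem~\ref{D} shows that no condition of
this kind can describe $\M^2$.

\section{Basic definitions}

We refer to \cite{Ka,KL1} for background on currents, and to
\cite{BF,CL} for the closure $\cvb(F)$ of $cv(F)$, which consists of the
non-trivial minimal very small $F$-trees. Trees are identified with their
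length functions, and $\|g\|_{\psi T}=\|\psi^{-1}(g)\|_T$.

\begin{conv}
Throughout the paper $F=H*\langle t\rangle$ has rank $k\ge3$, and $A$ is
a free basis of $H$. Words are written in the basis $A\cup\{t\}$, and
$|x|_A$ is the word length of $x\in H$. For a reduced word $v$ and a
current $\mu$ we denote by $(v;\mu)$ the measure of the cylinder of $v$.
For a cyclic word $w$ the number $(v;\mu_w)$ counts the occurrences of
$v^{\pm1}$ in $w$. Convergence of currents means convergence of all these
weights, and the \emph{rational} currents $\lambda\mu_w$ are dense. We
identify $Curr(H)$ with $\{\mu\in Curr(F):(t;\mu)=0\}$.
\end{conv}

The following facts hold in every rank $\ge2$.

\begin{prop}[\cite{KL2,KL3}]\label{prop:KL}
There is a continuous $Out(F)$-invariant map
$I:\cvb(F)\times Curr(F)\to[0,\infty)$, homogeneous in the first argument
and linear in the second, with $I(T,\mu_g)=\|g\|_T$. If $\mu$ has full
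support, then:
\begin{enumerate}
\item $\mu$ is \emph{filling}, that is, $I(T,\mu)>0$ for all
$T\in\cvb(F)$;
\item if $\psi_n\in Out(F)$ are distinct, $\beta_n>0$ and
$\psi_n\mu/\beta_n$ converges, then $\beta_n\to\infty$.
\end{enumerate}
\end{prop}

When a tree $V$ and a point $p\in V$ are understood we write
$|g|:=d(p,gp)$. We use bounded backtracking in the following form.

\begin{prop}[\cite{GJLL}]\label{prop:BBT}
Let $V$ be a minimal tree with trivial arc stabilizers for a free group
with finite basis $B$. Let $p\in V$ and $b=\sum_{g\in B}|g|$. If $xy$ is
a reduced product in $B$, then $d(xp,[p,xyp])\le b$. Consequently, for a
reduced product $w=w_1\cdots w_m$,
\[
|w|\ge|w_1|+\dots+|w_m|-2mb ,
\]
and if $w$ is cyclically reduced then $\|w\|_V$ has the same lower bound.
\end{prop}

Recall also that, in a free action on a tree, two elements commute if
their axes share a segment as long as the sum of their translation
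lengths.

\begin{defn}[Size]
For a tree $V$ on which $H$ acts put
\[
\eps(V):=\max\{\|x\|_V: x\in H,\ |x|_A\le2\}.
\]
This function is positive on $\cvb(H)$, and its level sets there are
compact. For $c\in H$ put $K(c):=\min_{W\in\cvb(H)}\|c\|_W/\eps(W)$. Thus
$c$ is filling in $H$ if and only if $K(c)>0$.
\end{defn}

\begin{lem}\label{lem:point}
Every $W\in cv(H)$ contains a point $p$ with $d(p,ap)\le\eps(W)$ for all
$a\in A$. Every point of $W$ is within $\eps(W)$ of $Hp$.
\end{lem}

\begin{proof}
The subtrees $\{y:d(y,ay)\le\eps(W)\}$ intersect pairwise. Indeed, if the
axes of $a$ and $a'$ are disjoint, then both elements move the midpoint
of the bridge by at most $\|aa'\|_W$. By Helly's theorem there is a
common point $p$. The translates of the segments $[p,ap]$ cover $W$ by
minimality.
\end{proof}

\begin{lem}\label{lem:approx}
Let $\eta\in Curr(H)$ be filling in $H$. There are cyclically reduced
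$d_m\in H$, not proper powers, and numbers $\lambda_m>0$ such that
$\lambda_m\|d_m\|_W\to I(W,\eta)$ uniformly on compact subsets of
$\cvb(H)$, and such that $|d_m|_A\to\infty$ and $K(d_m)\to\infty$.
\end{lem}

\begin{proof}
Approximate $[\eta]$ by pairwise distinct rational points
$[\mu_{d_m}]$, and choose $\lambda_m$ with $\lambda_m\mu_{d_m}\to\eta$.
Then $|d_m|_A\to\infty$, so $\lambda_m\to0$. The rest follows from the
continuity of $I$.
\end{proof}

\section{Minimal sets and limit sets}

We need the following known facts about the minimal sets.

\begin{prop}\label{prop:min}
\hfill
\begin{enumerate}
\item Every simplicial tree in $\cvb(F)$ with infinite stabilizer in
$Out(F)$ defines a point of $\M^{CV}$.
\item We have $\PC(H)\subseteq\M^{\PC}$.
\item The set $\M^2$ lies in every non-empty closed invariant subset of
$\partial CV(F)\times\PC(F)$. It lies in $\ZZ$ and projects onto
$\M^{CV}$.
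\end{enumerate}
\end{prop}

Guirardel~\cite{Gui} constructs an open set on which $Out(F)$ acts
properly discontinuously, and shows that all simplicial trees outside it
belong to $\M^{CV}$. This gives (1). Part (2) holds because $\M^{\PC}$ is
the closure of the primitive classes, and $tx^n$ is primitive for
$x\in H$. For (3) see \cite[\S8 and \S10]{KL1}.

\begin{lem}\label{lem:base}
For every $W\in cv(H)$ there is $V\in\cvb(F)$ with trivial arc
stabilizers such that $V|_H=W$ and $([V],[\mu_t])\in\M^2$.
\end{lem}

\begin{proof}
Attach a loop $t$ to the midpoint of a non-separating edge of $W/H$, and
give it length zero. Let $V$ be the resulting tree. Sliding one half of
that edge around $t$ is an outer automorphism of infinite order which
fixes $V$. By Proposition~\ref{prop:min} there is $\mu$ with
$([V],[\mu])\in\M^2$, and $I(V,\mu)=0$. So $\mu$ has zero weight on all
edges of $W/H$, and $[\mu]=[\mu_t]$.
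\end{proof}

\begin{defn}[Tight sequences]
Let $U\in\cvb(F)$ and $0\ne\mu\in Curr(F)$. A sequence
$(V_n,\mu_n)\in cv(F)\times Curr(F)$ converging to $(U,\mu)$ is
\emph{tight} if $I(V_n,\mu_n)/\eps(V_n)\to0$ and the trees
$V_n|_H/\eps(V_n)$ converge to some $W\in\cvb(H)$. We call $W$ the
\emph{rescaled limit} of the sequence.
\end{defn}

\begin{lem}\label{lem:tight}
Let $T\in cv(F)$ and $([U],[\mu])\in\Lambda(T,\mu_0)$. Suppose either
that $\mu_0$ has full support, or that $\mu_0=\mu_t$ and $[\mu]$ is not
the class of a primitive element. Then $(U,\mu)$ is the limit of a tight
sequence of the form $(\psi_nT/\alpha_n,\psi_n\mu_0/\beta_n)$.
\end{lem}

\begin{proof}
There is a convergent sequence of this form with distinct $\psi_n$. In
the first case $\beta_n\to\infty$ by Proposition~\ref{prop:KL}. In the
second case $\beta_n\to\infty$ as well, since otherwise the conjugacy
class of $\psi_n(t)$ would be constant along a subsequence. The numbers
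$\eps(\psi_nT)$ are bounded below by the systole of $T$, so
\[
\frac{I(V_n,\mu_n)}{\eps(V_n)}
=\frac{I(T,\mu_0)}{\beta_n\,\eps(\psi_nT)}\longrightarrow0 .
\]
A subsequence has a rescaled limit by compactness.
\end{proof}

\section{Dehn twists with filling twistors}\label{sect:twists}

\begin{conv}\label{conv:c}
From now on $c_+,c_-\in H$ are cyclically reduced filling elements of
$H$. They are not proper powers, and $c_+$ is not conjugate to
$c_-^{\pm1}$. The letters $e,e'$ denote signs, and we write $t_+=t$ and
$t_-=t^{-1}$.
\end{conv}

\begin{defn}[Syllables]
A \emph{syllable} is a reduced word $t_e^{-1}x\,t_{e'}$ with $x\in H$.
Thus $x=1$ is allowed only if $e\ne e'$. The syllable has two
\emph{ends}, of signs $e$ and $e'$. It is \emph{exceptional} if $e=e'$
and $x\in\langle c_e\rangle$.
\end{defn}

A cyclic word $w$ with $m$ letters $t^{\pm1}$ has $m$ syllables, and
these have in total $m$ ends of each sign. For $u_+,u_-\in H$, the
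substitution $t\mapsto u_+tu_-^{-1}$ acts on cyclic words by
\begin{equation}\label{eq:subst}
t_e^{-1}x\,t_{e'}\ \longmapsto\ t_e^{-1}(u_e^{-1}x\,u_{e'})\,t_{e'} .
\end{equation}

\begin{defn}[The splittings]\label{defn:U}
Let $S$ be the Bass-Serre tree of $F=H*_{\{1\}}$ with stable letter $t$,
and let $v_0$ be the vertex fixed by $H$. Let $h_+,\ell,h_-\ge0$ have sum
$L>0$. Give the edges of $S$ length $L$. For each sign $e$, fold
equivariantly the initial segment of length $h_e$ of $[v_0,t_ev_0]$ with
its image under $c_e$. The result is a very small simplicial tree $U$.
Its quotient is a circle made of edges of lengths $h_+,\ell,h_-$, with
groups $\langle c_+\rangle$, $\{1\}$ and $t\langle c_-\rangle t^{-1}$. We
write $S_e$ for the tree with $h_e=L=1$. Then
$U=h_+S_++\ell S+h_-S_-$ as length functions.
\end{defn}

The tree $S_e$ belongs to the HNN-extension of
$H*\langle t_e^{-1}c_et_e\rangle$ over $\langle c_e\rangle$. By the
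normal form theorem, $\|w\|_{S_e}$ is the number of ends of sign $e$ of
non-exceptional syllables of $w$. Hence for every current $\mu$
\begin{equation}\label{eq:Se}
I(S,\mu)=(t;\mu),\qquad
I(S_e,\mu)=(t;\mu)-\sum_{j\ne0}(t_e^{-1}c_e^jt_e;\mu).
\end{equation}
Indeed, this holds for rational currents, and the series converges
uniformly on bounded sets because
$\sum_j|j|\,(t_e^{-1}c_e^jt_e;\mu)\le2\sum_{a\in A}(a;\mu)$. The twist
$t\mapsto c_+t$ fixes all the trees $U$. So Proposition~\ref{prop:min}
gives
\begin{equation}\label{eq:Z}
([U],[\mu])\in\ZZ\qquad\text{for all }0\ne\mu\in Curr(H).
\end{equation}

\begin{defn}
Put $q_e(\mu):=I(S_e,\mu)/I(S,\mu)$, with the value $1$ if $I(S,\mu)=0$.
When $H$ acts freely on $V$ and $q_-(\mu)>0$, the \emph{cross-ratio} of
$(V,\mu)$ is
\[
\rho(V,\mu):=\frac{q_+(\mu)\,\|c_-\|_V}{q_-(\mu)\,\|c_+\|_V}.
\]
\end{defn}

If $\mu$ has full support then $0<q_e(\mu)<1$, by \eqref{eq:Se} and
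Proposition~\ref{prop:KL}. On the other hand, $c_e$ lies in no proper
free factor of $H$, so $S_e$ is a \emph{special pull} of $S$ in the sense
of Horbez. His theorem gives:

\begin{prop}[{\cite[Theorem 0.1]{Hor}}]\label{prop:Hor}
For every primitive $g\in F$ we have $\|g\|_{S_e}=\|g\|_S$, and so
$q_e(\mu_g)=1$.
\end{prop}

The next lemma is in the spirit of the parabolic orbits theorem
of~\cite{CL}.

\begin{lem}\label{lem:twist}
Let $V\in\cvb(F)$ have trivial arc stabilizers, with $V|_H\in cv(H)$, and
let $p\in V$. Let $h>0$, $u_{+,n}=c_+^{\lfloor nh/\|c_+\|_V\rfloor}$ and
$u_{-,n}\in H$. Let $\phi_n$ fix $H$ pointwise and send $t$ to
$u_{+,n}^{-1}\,t\,u_{-,n}$.
\begin{enumerate}
\item If $u_{-,n}$ converges to an infinite word which is not eventually
periodic, and $|u_{-,n}|/n\to\ell$, then
$\frac1n\phi_nV\to hS_++\ell S$.
\item If $h=1$ and $u_{-,n}=c_-^{\lfloor n/\|c_-\|_V\rfloor}$, then
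$\frac1n\phi_nV\to S_++S_-$, and for every current $\mu$
\[
\frac1n\phi_n\mu\longrightarrow
\frac{I(S_+,\mu)}{\|c_+\|_V}\,\mu_{c_+}
+\frac{I(S_-,\mu)}{\|c_-\|_V}\,\mu_{c_-}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Fix a cyclic word $w$. By \eqref{eq:subst} and
Proposition~\ref{prop:BBT}, the length $\|w\|_{\phi_nV}$ differs by a
bounded amount from the sum of $|u_{e,n}^{-1}x\,u_{e',n}|$ over the
syllables of $w$. Let $\xi_e=\lim u_{e,n}\in\partial H$. In both cases
$x\xi_{e'}=\xi_e$ only for exceptional syllables for which $u_{e,n}$ is a
power of $c_e$, and their terms are bounded. For the other syllables the
cancellation is bounded, and the term is $|u_{e,n}|+|u_{e',n}|+O(1)$.
This gives the limits of the trees.

Let $\mu^H$ be the restriction of $\mu$ to the lines which contain no
$t^{\pm1}$. By Poincar\'e recurrence, almost every other line contains
$t^{\pm1}$ infinitely often in both directions. So for a word $v$ over
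$A$
\[
(v;\mu)=(v;\mu^H)+\tfrac12\sum(t_e^{-1}x\,t_{e'};\mu)\,N_v(x).
\]
Here the sum is over all syllables, and $N_v(x)$ counts the occurrences
of $v^{\pm1}$ in $x$. The map $\phi_n$ fixes $\mu^H$. By
\eqref{eq:subst} and continuity it permutes the weights of syllables.
Thus $(v;\phi_n\mu)$ is given by the same formula, with
$N_v(u_{e,n}x\,u_{e',n}^{-1})$ in place of $N_v(x)$. Divided by $n$, this
number tends to $0$ for an exceptional syllable, and to
\[
(v;\mu_{c_e})/\|c_e\|_V+(v;\mu_{c_{e'}})/\|c_{e'}\|_V
\]
otherwise. It is dominated by a constant plus $|x|_A$, which is summable
against the weights. Dominated convergence and \eqref{eq:Se} give the
required limit. The weights of words which contain $t^{\pm1}$ stay
bounded by $(t;\mu)$.
\end{proof}

\section{Adapted stable letters}

For a given tree we now choose a new stable letter, in terms of which
little cancellation between syllables is possible.

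\begin{lem}\label{lem:adapted}
There is $C=C(k)$ with the following property. Let $V\in cv(F)$ and
$\eps=\eps(V)$, and let $p\in V|_H$ be as in Lemma~\ref{lem:point}. Then
there are $u_+,u_-\in H$ such that:
\begin{enumerate}
\item $|u_+|+|u_-|\le|t|+C\eps$;
\item $|x^{-1}t_e|\ge|x^{-1}u_e|+|u_e^{-1}t_e|-C\eps$ for all $x\in H$
and both signs $e$;
\item for any $m$ distinct occurrences $t_{e_i}^{-1}x_it_{e_i'}$ of
syllables in a cyclic word $w$,
\[
\sum_{i=1}^m|u_{e_i}^{-1}x_iu_{e_i'}|\le\|w\|_V+C\eps m .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Put $X=V|_H$. Choose $y_+,y_-\in X$ with $d(y_+,ty_-)$ minimal, and then
$u_e\in H$ with $d(u_ep,y_e)\le\eps$. Put $\tau=u_+^{-1}tu_-$.

Suppose first that $y_+=ty_-$. Then $|\tau|\le2\eps$, and
Proposition~\ref{prop:BBT} applies to the basis $A\cup\{\tau\}$ with
$b\le(k+1)\eps$. In this basis the products $t=u_+\tau u_-^{-1}$ and
$x^{-1}t_e=(x^{-1}u_e)(u_e^{-1}t_e)$ are reduced, which gives (1) and
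(2). By \eqref{eq:subst} the words $u_{e_i}^{-1}x_iu_{e_i'}$ are disjoint
subwords of the cyclic word for $w$ in this basis. This gives (3).

Suppose now that $X$ and $tX$ are disjoint. Then $[y_+,ty_-]$ is the
bridge between them, and (1) and (2) are immediate. Attach to $X/H$ an
arc representing the bridge. The resulting graph maps to $V/F$ by a
homotopy equivalence. Since the bridge shares no germ with $X$ or $tX$,
the only possible fold is between the two ends of the arc. If they do
fold, the image of the arc has the form $\alpha\gamma\alpha^{-1}$ with
$\gamma$ cyclically reduced, and after folding the two copies of $\alpha$
we get an immersion. Thus $V/F$ consists of an embedded copy of $X/H$
together with an arc, or together with a loop at the end of an arc.
Collapse this extra part to a point. We get a simplicial tree $V'$ with
trivial arc stabilizers, and a $1$-Lipschitz equivariant map $V\to V'$
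which is isometric on $X$ and identifies $y_+$ with $ty_-$. The previous
paragraph gives (3) for $V'$, and $\|w\|_{V'}\le\|w\|_V$.
\end{proof}

We call $c\in H$ \emph{long} if $K(c)\ge2C$. Long elements exist by
Lemma~\ref{lem:approx}.

\begin{cor}\label{cor:gain}
Let $T\in cv(F)$ and let $\mu$ have full support. There is $M=M(T,\mu)$
such that, whenever $c_e$ is long and $\psi\in Aut(F)$,
\[
1\le\frac1{q_e(\psi\mu)}\le1+\frac{M}{\|c_e\|_{\psi T}} .
\]
In particular $\inf_\psi q_e(\psi\mu)$ is positive, and it tends to $1$
as $K(c_e)\to\infty$.
\end{cor}

\begin{proof}
Let $V=\psi T$, and let $w$ have $m$ exceptional syllables of sign $e$.
Each of them contributes at least $\|c_e\|_V\ge2C\eps(V)$ to the sum in
Lemma~\ref{lem:adapted}(3). So
$\|w\|_S-\|w\|_{S_e}=2m\le4\|w\|_V/\|c_e\|_V$. By continuity
\[
I(S,\psi\mu)-I(S_e,\psi\mu)\le4I(T,\mu)/\|c_e\|_V .
\]
The tree $\psi^{-1}S_e$ has an integer-valued length function, so some
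word of length at most two has length at least $1$ in it. As $\mu$ is
filling, compactness of $\overline{CV(F)}$ gives a positive lower bound
for $I(S_e,\psi\mu)=I(\psi^{-1}S_e,\mu)$ which depends only on $\mu$.
This proves the inequality. Finally, $\|c_e\|_V$ is at least $K(c_e)$
times the systole of $T$.
\end{proof}

\begin{lem}\label{lem:finite}
Let $T\in cv(F)$, let $\mu$ have full support, let $c_+$ be long and let
$0<q<1$. As $\psi$ ranges over the automorphisms with
$q_+(\psi\mu)\le q$, the pair $\big((\psi T)|_H,\,q_+(\psi\mu)\big)$
takes only finitely many values.
\end{lem}

\begin{proof}
By Corollary~\ref{cor:gain} the numbers $\|c_+\|_{\psi T}$ are bounded,
and so are the numbers $\eps(\psi T)$. By Lemma~\ref{lem:point}, some
point of $T$ is moved a bounded distance by all $\psi^{-1}(a)$, $a\in A$.
The action on $T$ is proper and cocompact, so up to conjugation there are
finitely many possibilities for $\psi^{-1}|_H$. Each of them determines
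$(\psi T)|_H$.

It remains to consider $\psi=\chi\psi_0$, where $\psi_0$ is fixed and
$\chi$ is the identity on $H$. Then $\chi(t)\in Ht^{\pm1}H$. By
\eqref{eq:subst} and \eqref{eq:Se},
\[
1-q_+(\psi\mu)=\frac1{(t;\psi_0\mu)}
\sum_{1\ne x\in Z}(t_e^{-1}x\,t_e;\psi_0\mu)
\]
for some sign $e$ and some conjugate $Z$ of $\langle c_+\rangle$ in $H$.
Distinct conjugates intersect trivially, and the total weight of all
syllables is finite. So only finitely many of these expressions are at
least $1-q$.
\end{proof}

\section{Limits of tight sequences}

The following proposition is the main step. It compares the amount of
$\mu_{c_e}$ in a limit current with the length $h_e$ of the corresponding
edge in the limit tree. The point is that a single factor $\omega$
governs all three edges.

\begin{prop}\label{prop:main}
Let $U=h_+S_++\ell S+h_-S_-$ and $0\ne\mu\in Curr(H)$. Let $(V_n,\mu_n)$
be a tight sequence converging to $(U,\mu)$, with rescaled limit $W$.
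Suppose that $q_e(\mu_n)\to q_e$ for both signs, and that $q_+h_+>\ell$.

Then there are numbers $\omega\ge0$ and $\delta_e\in[0,q_eh_e]$ with
$\delta_++\delta_-\le\ell$, and a current $\nu\in Curr(H)$, such that
\[
\mu=\nu+\omega\sum_{e}\frac{q_eh_e-\delta_e}{\|c_e\|_W}\,\mu_{c_e}
\qquad\text{and}\qquad
I(W,\nu)\le\omega(\ell-\delta_+-\delta_-).
\]
\end{prop}

\begin{proof}
If $\mu_n\in Curr(H)$ for infinitely many $n$, then $I(W,\mu)=0$ by
tightness, and we take $\nu=\mu$ and $\omega=\delta_e=0$. So assume that
$I(S,\mu_n)>0$ for all $n$. After a small perturbation of each $\mu_n$,
which preserves the hypotheses, we have $\mu_n=\lambda_n\mu_{w_n}$ for a
cyclic word $w_n$.

We drop the index $n$ from $V$, $\lambda$ and $w$, and we put
$\eps=\eps(V)$ and $m=\|w\|_S$. Thus
\[
\eps\to0,\qquad\lambda m\to0,\qquad\lambda\|w\|_V=o(\eps).
\]
Let $p$ and $u_\pm$ be given by Lemma~\ref{lem:adapted}. Constants in
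$O(\cdot)$ do not depend on $n$ or on the syllable considered. By
Proposition~\ref{prop:BBT}, $|xy|=|x|+|y|+O(\eps)$ for every reduced
product $xy$ in $H$.

\smallskip\noindent\emph{Step 1. There are reduced products $u_e=P_eQ_e$,
where $P_e$ is a prefix of a positive or negative power of $c_e$, such
that}
\begin{equation}\label{eq:PQ}
|P_e|=h_e+o(1),\qquad|Q_+|+|Q_-|\le\ell+o(1).
\end{equation}

Convergence of length functions implies convergence in the equivariant
Gromov topology~\cite{Pa}. So there are points $p'\in V$ with
$d(p',gp')\to d_U(v_0,gv_0)$ for all $g\in F$. Two distinct elements of
$A$ move both $p$ and $p'$ by $o(1)$, so their axes both contain all but
$o(1)$ of $[p,p']$. They do not commute, and hence $d(p,p')\to0$.
Therefore $|t_e|\to L=h_++\ell+h_-$.

If $h_e=0$ put $P_e=1$. Otherwise note that
$d(t_ep,c_et_ep)\to2(L-h_e)$, so the distance from $t_ep$ to the axis of
$c_e$ tends to $L-h_e$. The point $p$ is within $O(\eps)$ of this axis.
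Choose a power $x$ of $c_e$ such that $xp$ is within $O(\eps)$ of the
projection of $t_ep$ to the axis. Then $|x|\to h_e$ and
$|t_e|=|x|+|x^{-1}t_e|+O(\eps)$. Lemma~\ref{lem:adapted}(2) and the
triangle inequality give
\[
|u_e|\ge|x|+|x^{-1}u_e|-O(\eps).
\]
Let $P_e$ be the longest common prefix of $x$ and $u_e$, so that $x=P_er$
and $u_e=P_eQ_e$. The inequality becomes
$|P_e|+|Q_e|\ge|P_e|+2|r|+|Q_e|-O(\eps)$. Thus $|r|=O(\eps)$ and
$|P_e|\to h_e$. The second half of \eqref{eq:PQ} follows from
Lemma~\ref{lem:adapted}(1).

\smallskip\noindent\emph{Step 2. One syllable.}
Let $t_e^{-1}x\,t_{e'}$ be a syllable of $w$ and put
$\bar x=u_e^{-1}xu_{e'}$. Write $E$ for any quantity which is
$O(\eps+|\bar x|)$. By Lemma~\ref{lem:adapted}(3), the sum of such errors
over all syllables of $w$ satisfies
\begin{equation}\label{eq:err}
\lambda\sum E=O(\lambda\|w\|_V+\eps\lambda m)=o(\eps).
\end{equation}
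We will write $x$ as a reduced product $\kappa\,y\,\kappa'^{-1}$, where
$P_e=\kappa R$ and $P_{e'}=\kappa'R'$ are reduced products too.

If the syllable is exceptional, take $\kappa=\kappa'=1$. Since $p$ is
within $O(\eps)$ of the axis of $x$, and $x$ is conjugate to $\bar x$, we
have $|y|\le E$. If it is not exceptional, we claim that one can arrange
\begin{equation}\label{eq:syl}
|y|\le|Q_e|+|Q_{e'}|-|R|-|R'|+E .
\end{equation}
Free reduction of $x=u_e\bar xu_{e'}^{-1}$ gives reduced products
\[
u_e=\alpha\zeta\beta,\qquad u_{e'}=\alpha'\zeta\beta',\qquad
\bar x=\beta^{-1}\gamma\beta',\qquad x=\alpha\gamma\alpha'^{-1},
\]
in which $\zeta=1$ or $\gamma=1$. Each of $|\beta|,|\beta'|,|\gamma|$ is
at most $E$. Let $\kappa$ be the shorter of the two prefixes $\alpha$ and
$P_e$ of $u_e$, and write $\alpha=\kappa Y$. Define $\kappa'$ and $Y'$ in
the same way. Then $y=Y\gamma Y'^{-1}$, while $Y\zeta\beta=RQ_e$ and
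$Y'\zeta\beta'=R'Q_{e'}$. Hence
\[
|y|\le|Q_e|+|Q_{e'}|+|R|+|R'|-2|\zeta|+E ,
\]
and it suffices to show that $|R|+|R'|\le|\zeta|+E$.

If $R\ne1$ then $\kappa=\alpha$. So $R$ is a prefix of $\zeta\beta$, and
likewise $R'$ is a prefix of $\zeta\beta'$. Let $R_0$ and $R_0'$ be their
parts inside $\zeta$. Suppose that both have at least
$|c_e|_A+|c_{e'}|_A$ letters. Then $\gamma=1$ and $x\alpha'=\alpha$. In
the Cayley tree of $H$, the path from $\alpha$ labelled by the shorter of
$R_0,R_0'$ lies on the axes of both $c_e$ and $xc_{e'}x^{-1}$. These two
elements therefore commute. By Convention~\ref{conv:c} we get $e=e'$ and
$x\in\langle c_e\rangle$, which we have excluded. So one of
$|R_0|,|R_0'|$ is $O(\eps)$. The other is at most $|\zeta|+O(\eps)$, and
\eqref{eq:syl} follows.

\smallskip\noindent\emph{Step 3. Summation.}
We have attached words $\kappa$ and $R$ to each end of each syllable. Let
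$\sum^e$ denote summation over the ends of sign $e$ of non-exceptional
syllables. There are $(q_e+o(1))m$ such ends. Pass to a subsequence along
which
\[
\frac1m\sum\nolimits^e|R|\to\delta_e\in[0,q_eh_e],\qquad
\frac{\lambda m}{\eps}\to\omega\in[0,\infty].
\]
By \eqref{eq:PQ}, \eqref{eq:err} and \eqref{eq:syl},
\begin{align}
\lambda\sum\nolimits^e|\kappa|
&=\lambda m\,(q_eh_e-\delta_e+o(1)),\label{eq:kappa}\\
0\le\lambda\sum|y|
&\le\lambda m\,(\ell-\delta_+-\delta_-+o(1))+o(\eps).\label{eq:y}
\end{align}
If $\omega>0$ then \eqref{eq:y} gives $\delta_++\delta_-\le\ell$, and so
$q_+h_+-\delta_+>0$. The left side of \eqref{eq:kappa} is $O(\eps)$,
because $|\kappa|\le\eps|\kappa|_A$ and $\mu_n$ converges. Hence $\omega$
is finite.

A word $\kappa$ at an end of sign $e$ consists of $j$ full periods
$c_e^{\pm1}$ and a bounded remainder, and
$j\|c_e\|_V=|\kappa|+O(\eps)$. Also $\|c_e\|_V/\eps\to\|c_e\|_W$, which
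is positive because $c_e$ is filling. So \eqref{eq:kappa} gives
\[
\lambda\sum\nolimits^ej\ \longrightarrow\
\sigma_e:=\omega\,(q_eh_e-\delta_e)/\|c_e\|_W .
\]
Append to each $y$ one letter of $A^{\pm1}$ to get a cyclically reduced
word $\hat y$, and put $\nu_n=\lambda\sum\mu_{\hat y}\in Curr(H)$. For a
fixed word $v$ over $A$, counting occurrences gives
\[
(v;\mu_n)=(v;\nu_n)
+\sum_e\Big(\lambda\sum\nolimits^ej\Big)(v;\mu_{c_e})+O(\lambda m).
\]
Thus $\nu_n$ converges to a current $\nu$ with
$\mu=\nu+\sum_e\sigma_e\mu_{c_e}$. Finally $\|\hat y\|_V\le|y|+\eps$. By
\eqref{eq:y} and the continuity of the intersection form of $H$,
\[
I(W,\nu)=\lim\frac{I(V,\nu_n)}\eps\le\omega(\ell-\delta_+-\delta_-).
\]
If $\omega=0$ we may replace both $\delta_e$ by $0$.
\end{proof}

\section{The cross-ratios of an orbit}

For $r\ge0$ put
\[
z(r):=\big([S_++S_-],\,[r\mu_{c_+}+\mu_{c_-}]\big).
\]
These points lie in $\ZZ$ by \eqref{eq:Z}.

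\begin{thm}\label{thm:spectrum}
\hfill
\begin{enumerate}
\item We have $z(r)\in\M^2$ if and only if $r=\|c_-\|_W/\|c_+\|_W$ for
some $W\in\cvb(H)$.
\item Let $c_+$ and $c_-$ be long, let $T\in cv(F)$ and let $\mu$ have
full support. Then $z(r)\in\Lambda(T,\mu)$ if and only if $r$ lies in the
closure of $\{\rho(\psi T,\psi\mu):\psi\in Aut(F)\}$.
\end{enumerate}
\end{thm}

\begin{proof}
Lemma~\ref{lem:twist}(2) shows that the orbit of $([V],[\mu])$
accumulates on $z(\rho(V,\mu))$ when $I(S_-,\mu)>0$. Apply this to the
pairs $(V,\mu_t)$ of Lemma~\ref{lem:base} and to the pairs
$(\psi T,\psi\mu)$. Since $\M^2$ and $\Lambda(T,\mu)$ are closed, we get
the ``if'' parts.

For the converse in (1), note that $\M^2\subseteq\Lambda(T,\mu_t)$ for
any $T\in cv(F)$. So in both cases Lemma~\ref{lem:tight} gives a tight
sequence converging to $(S_++S_-,\,r\mu_{c_+}+\mu_{c_-})$. We may assume
that $q_e(\mu_n)\to q_e$. In case (1) we have $q_e=1$ by
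Proposition~\ref{prop:Hor}, and in case (2) we have $q_e>0$ by
Corollary~\ref{cor:gain}. Apply Proposition~\ref{prop:main} with
$\ell=0$. Then $\delta_e=0$ and $I(W,\nu)=0$. The current $\nu$ is a
non-negative combination of $\mu_{c_+}$ and $\mu_{c_-}$, which are
filling in $H$, so $\nu=0$. Therefore
\[
r=\frac{q_+\|c_-\|_W}{q_-\|c_+\|_W}=\lim\rho(V_n,\mu_n).
\]
Since $\rho$ is invariant under rescaling, this proves both statements.
\end{proof}

We now let $c_-$ vary while $c_+$ stays fixed. Let $c=c_+$ be long, and
let $\mathcal W$ be the compact set of trees $W\in\cvb(H)$ with
$\|c\|_W=1$. For $V\in cv(F)$ put
$\widehat V:=V|_H/\|c\|_V\in\mathcal W$.

\begin{lem}\label{lem:uniform}
Let $\eta\in Curr(H)$ be filling, and let $d_m,\lambda_m$ be as in
Lemma~\ref{lem:approx}. For large $m$ the element $c_-=d_m$ is long and
satisfies Convention~\ref{conv:c}. Let $\rho_m$ be the corresponding
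cross-ratio. If $T\in cv(F)$ and $\mu$ has full support, then
\[
\lambda_m\,\rho_m(\psi T,\psi\mu)\longrightarrow
q_+(\psi\mu)\,I(\widehat{\psi T},\eta)
\]
uniformly in $\psi\in Aut(F)$.
\end{lem}

\begin{proof}
The first assertion holds because $K(d_m)$ and $|d_m|_A$ tend to
infinity. We have $\lambda_m\|d_m\|_W\to I(W,\eta)$ uniformly on
$\mathcal W$, and $q_-(\psi\mu)\to1$ uniformly in $\psi$ by
Corollary~\ref{cor:gain}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Apply Lemma~\ref{lem:uniform} with $\eta=\mu_c$. Then
$\lambda_m\rho_m(T,\mu)\to q_+(\mu)<1$, whereas $\lambda_m\|d_m\|_W\to1$
uniformly on $\mathcal W$. Fix a large $m$ and put $c_-=d_m$. By
Theorem~\ref{thm:spectrum}, the point $z(\rho(T,\mu))\in\ZZ$ lies in
$\Lambda(T,\mu)$ and not in $\M^2$.

The numbers $\rho(\psi T,\psi\mu)$ are bounded away from zero, by
Corollary~\ref{cor:gain} and because $c_-$ is filling. So the point
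$z(0)\in\ZZ$ is not in $\Lambda(T,\mu)$.
\end{proof}

\section{Recovering the base point}

We keep the notation $c$, $\mathcal W$ and $\widehat V$ of the previous
section.

\begin{prop}\label{prop:rigid}
Let $T,T'\in cv(F)$, let $\mu,\mu'$ have full support, and suppose that
$\Lambda(T,\mu)\subseteq\Lambda(T',\mu')$. Then there is $\psi\in Aut(F)$
with $\widehat{\psi T'}=\widehat T$ and $q_+(\psi\mu')=q_+(\mu)$.
\end{prop}

\begin{proof}
Put $q_0=q_+(\mu)<1$. Choose $q_1,\delta\in(0,1)$ with
$q_0(1+\delta)<q_1(1-\delta)$, and let
\[
\mathcal U:=\{\eta\in Curr(H):
|I(W,\eta)-1|<\delta\text{ for all }W\in\mathcal W\}.
\]
This is a convex set of filling currents. For every non-trivial $x\in H$
it contains $\mu_c+s\mu_x$ for all small $s\ge0$. By
Lemma~\ref{lem:finite} there are finitely many pairs
$(\widehat{\psi T'},q_+(\psi\mu'))$ with $q_+(\psi\mu')\le q_1$. Call
them $(W_i,r_i)$.

Let $\eta\in\mathcal U$. By Theorem~\ref{thm:spectrum}(2) and the
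hypothesis, $\rho_m(T,\mu)$ lies in the closure of the set of numbers
$\rho_m(\psi T',\psi\mu')$, for all large $m$. By
Lemma~\ref{lem:uniform}, the number $q_0I(\widehat T,\eta)$ therefore
lies in the closure of the set of numbers
$q_+(\psi\mu')I(\widehat{\psi T'},\eta)$. Those with $q_+(\psi\mu')>q_1$
exceed $q_1(1-\delta)$, while $q_0I(\widehat T,\eta)<q_0(1+\delta)$.
Hence
\[
q_0\,I(\widehat T,\eta)=r_i\,I(W_i,\eta)\qquad\text{for some }i.
\]
So $\mathcal U$ is covered by the zero sets of finitely many linear
functions of $\eta$. Being convex, it lies in one of them, say the
$i$-th. Taking $\eta=\mu_c$ we get $r_i=q_0$. Taking $\eta=\mu_c+s\mu_x$
we get $\|x\|_{W_i}=\|x\|_{\widehat T}$ for all $x\in H$.
\end{proof}

For $T\in cv(F)$ let $\Q(T)$ be the field generated by the ratios of the
edge lengths of $T/F$, where vertices of valence two are ignored.

\begin{proof}[Proof of Theorem~\ref{B}]
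The free factor $H$ was arbitrary, so Proposition~\ref{prop:rigid} gives
the first statement. It implies that $\|g\|_T/\|g'\|_T\in\Q(T')$ whenever
$g$ and $g'$ belong to a common basis, since $k\ge3$. Any two bases are
joined by Nielsen moves, and two consecutive bases share an element. So
the same holds for all primitive $g$ and $g'$.

On the simplex of $T$, the lengths of primitive elements are integer
linear forms in the edge lengths. They separate points~\cite{CFKM}, so
each edge length is a rational combination of them. Thus
\begin{equation}\label{eq:field}
\Q(T)\subseteq\Q(T').
\end{equation}
The field $\Q(T')$ is countable, and $CV(F)$ has countably many
simplices.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:continuum}]
When $T$ varies, Theorem~\ref{B} shows that each limit set comes from
countably many points of $CV(F)$. For fixed $T$ and $\mu$, the function
$s\mapsto q_+(\mu+s\mu_t)$ is strictly increasing on $[0,\infty)$. By
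Proposition~\ref{prop:rigid}, each limit set comes from countably many of
the currents $\mu+s\mu_t$.
\end{proof}

Let $\Gamma$ be a trivalent graph of rank $k$ and let $f$ be a
non-separating edge. Denote by $\Gamma_f$ the core of $\Gamma-f$. It is
obtained by removing $f$ and, if $f$ is a loop, also the vertex of $f$
and the other edge there. After its vertices of valence two are erased,
$\Gamma_f$ is trivalent with $3k-6$ edges.

\begin{lem}\label{lem:far}
Let $k\ge7$. For each vertex $v$ of $\Gamma$ there is a non-separating
edge $f$ such that $v$ and all its neighbors have valence three in
$\Gamma_f$.
\end{lem}

\begin{proof}
Let $Y$ be a subtree whose vertices are $v$ and its neighbors. If it has
$j\le4$ vertices, then $3j-2(j-1)\le6$ half-edges at these vertices are
not in $Y$. Extend $Y$ to a maximal tree. For the $k$ edges $f$ outside
the maximal tree, the sets of edges removed in forming $\Gamma_f$ are
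pairwise disjoint. If such a set touches $Y$, then it contains one of
those half-edges. So one of the sets does not touch $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Put $\Gamma=T/F$, $\Gamma'=T'/F$ and $N=3k-3$. By \eqref{eq:field} the
field $\Q(T')=\Q(T)$ has transcendence degree $N-1$, so $T'$ is generic
too. Let $x_1,\dots,x_N$ and $y_1,\dots,y_N$ be the lengths of the edges
$f_i$ of $\Gamma$ and $f_i'$ of $\Gamma'$. Let $E$ and $E'$ be their
rational spans in $\mathbb R$.

We first observe that if $a,b\in\mathbb R$ are linearly independent over
$\Q$, and $\lambda,\lambda'>0$ both multiply $a$ and $b$ into $E'$, then
$\lambda/\lambda'\in\Q$. Indeed, by genericity
$(\lambda a)(\lambda'b)=(\lambda'a)(\lambda b)$ is an identity between
products of rational linear forms in the $y_j$. The form $\lambda a$ is
not proportional to $\lambda b$, so by unique factorization it is a
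rational multiple of $\lambda'a$.

Let $f$ be a non-separating edge of $\Gamma$. By Theorem~\ref{B} there is
an immersion $\iota_f:\Gamma_f\to\Gamma'$ which multiplies lengths by a
constant $\lambda_f$ and represents a free factor of rank $k-1$. The edge
lengths of $\Gamma_f$ span a subspace $E_f\subseteq E$ of codimension
three, and $\lambda_fE_f\subseteq E'$. Any two of the $E_f$ meet in
dimension at least $N-6\ge2$. By the observation, we can rescale $T'$ so
that all $\lambda_f$ are rational.

By Lemma~\ref{lem:far} each $f_i$ is an edge of some $\Gamma_f$, with
both ends of valence three. So each $x_i$ is a non-negative rational
combination of the $y_j$, and $E=E'$. The observation, with
$\lambda'=1$, now shows that the stretch factors of the immersions
$\Gamma'_{f'}\to\Gamma$ are rational as well. So each $y_j$ is a
non-negative rational combination of the $x_i$. The two bases of $E$ thus
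span the same cone. After renumbering, $y_i=r_ix_i$ with $r_i\in\Q$.

Let $v$ be a vertex of $\Gamma$, and let $f=f_j$ be given by
Lemma~\ref{lem:far}. The image of $\iota_f$ misses $f_j'$, because $y_j$
does not occur in the elements of $E_f$. So the image has rank at most
$k-1$, and its fundamental group equals the free factor represented by
$\iota_f$. An immersion of graphs which is surjective on fundamental
groups is injective, so $\iota_f$ is an embedding. It maps each edge
$f_i$ at $v$ to an embedded edge path with length in $\Q y_i$, that is,
to $f_i'$.

It follows that $r_i=\lambda_f$ for all edges $f_i$ at $v$. Since
$\Gamma$ is connected, all $r_i$ are equal. It also follows that
$\Gamma'$ has a vertex with the same three edge indices as $v$, counted
with multiplicity. Distinct vertices of $\Gamma$ have distinct triples,
because $k>2$. The two graphs have equally many vertices, so
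$f_i\mapsto f_i'$ is induced by an isomorphism of graphs. Hence $\Gamma$
and $\Gamma'$ are homothetic, and $[T']\in Out(F)[T]$. The last statement
of the theorem follows because $\mathcal P$ is equivariant.
\end{proof}

\section{The minimal set over cyclic splittings}

\begin{proof}[Proof of Theorem~\ref{D}]
After conjugating the basis $A$ we may assume that $c=c_+$ is cyclically
reduced. Choose any $c_-$ as in Convention~\ref{conv:c} and put $h_-=0$.
The statement about $\ZZ$ follows from \eqref{eq:Z} and from
$I(U,\mu)\ge\ell\,(t;\mu)$.

Suppose that $([U],[\mu])\in\M^2$ and $\ell<h$. If $[\mu]$ is the class
of a primitive element of $F$, then it is the class of a primitive
element of $H$, so $\theta_c(\nu)=0$ and there is nothing to prove.
Otherwise Lemma~\ref{lem:tight} and Proposition~\ref{prop:Hor} allow us
to apply Proposition~\ref{prop:main} with $q_\pm=1$. We get
$\mu=\nu'+\sigma\mu_c$, where
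\[
\sigma\|c\|_W=\omega(h-\delta_+),\qquad
I(W,\nu')\le\omega(\ell-\delta_+).
\]
By maximality of $s$ we have $\sigma\le s$ and $\nu\le\nu'$. As $\ell<h$,
\[
h\,I(W,\nu)\le\omega h(\ell-\delta_+)\le\omega\ell(h-\delta_+)
\le s\ell\,\|c\|_W .
\]
Thus $s\ell\ge h\,\theta_c(\nu)$.

For the converse, let $W\in cv(H)$ with $\|c\|_W=1$, and let $V$ be given
by Lemma~\ref{lem:base}. For a non-zero $\eta\in Curr(H)$ choose
cyclically reduced $w_n\in H$ with $\frac1n\mu_{w_n}\to\eta$. Add $o(n)$
letters at the two ends of $w_n$ to get a reduced word $z_n$. We can do
this so that $z_n$ converges to an infinite word which is not eventually
periodic, and so that $z_nc$ and $z_nc^{-1}$ are reduced. By
Proposition~\ref{prop:BBT} we have $|z_n|/n\to I(W,\eta)$. Now apply
Lemma~\ref{lem:twist}(1), first with $u_{-,n}=z_n$ and then with
$u_{-,n}=z_nu_{+,n}$. Since $\phi_n(t)$ is conjugate to
$t\,u_{-,n}u_{+,n}^{-1}$, we find that $\M^2$ contains both
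\begin{equation}\label{eq:two}
\begin{gathered}
\big([hS_++I(W,\eta)S],\,[\eta+h\mu_c]\big)\quad\text{and}\\
\big([hS_++(h+I(W,\eta))S],\,[\eta]\big).
\end{gathered}
\end{equation}

Because $\M^2$ is closed, it suffices to treat strict inequalities. If
$\ell>h$, take any $W$, and let $\eta$ be the multiple of $\mu$ with
$I(W,\eta)=\ell-h$. The second point in \eqref{eq:two} is then
$([U],[\mu])$. If $s\ell>h\,\theta_c(\nu)$, choose $W$ with
$h\,I(W,\nu)<s\ell$ and put $\omega=I(W,\mu)/(h+\ell)$. Then
$\omega h\le s$, so $\eta=\mu/\omega-h\mu_c$ is a current, and
$I(W,\eta)=\ell$. The first point in \eqref{eq:two} is then
$([U],[\mu])$.
\end{proof}

\section{Outlook}

Genericity and the bound $k\ge7$ were used only to rebuild a metric graph
from the information given by Theorem~\ref{B}. We have not been able to
remove them.

\begin{quest}
Let $k\ge3$. Does $\mathcal P^2(T)=\mathcal P^2(T')$ always imply that
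$T/F$ and $T'/F$ are homothetic?
\end{quest}

Proposition~\ref{prop:rigid} gives some information about the current as
well.

\begin{quest}
Does $\Lambda(T,\mu)$ determine the function $I(\cdot,\mu)$ on $cv(F)$,
up to scaling and the action of $Out(F)$, when $\mu$ has full support?
\end{quest}

Theorem~\ref{D} does not describe all of $\M^2$. Every point of
$\ZZ-\M^2$ that we have found lies over a tree with a non-trivial arc
stabilizer. This suggests the following form of
\cite[Question 10.2]{KL1}.

\begin{quest}
Let $([T],[\mu])\in\ZZ$, where $T$ has trivial arc stabilizers. Is
$([T],[\mu])\in\M^2$?
\end{quest}

\end{document}
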